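\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\TP}{\widetilde{\Pbb}^8}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title[Limits of PGL(3)-translates of plane curves]
{Limits of PGL(3)-translates of plane curves:\\ a short computation of the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The translates of a complex plane curve define a rational map on the
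$\Pbb^8$ of $3\times3$ matrices. Aluffi and Faber computed, as a cycle,
the projective normal cone of the base scheme of this map.

We give a short, self-contained proof of their theorem. The three types of
components attached to a point of the curve obey a single formula, a sum
over truncations of formal branches, which we obtain by putting the
generic matrix in triangular form. The list of the components, an input
to the original proof, comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $\cC$ be an arbitrary complex plane curve. The degenerations of its
$\PGL(3)$-translates are recorded by the projective normal cone (PNC) of
the base scheme of the map $\varphi\mapsto\cC\circ\varphi$. Aluffi and Faber
showed in \cite{AFI} that the components of the PNC fall into five types,
and computed their multiplicities in \cite{AFII}. Their formula for the
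degree of the orbit closure of $\cC$ \cite{AForb} rests on these
multiplicities. In this note we reprove the main theorem of \cite{AFII},
for all curves and without assuming \cite{AFI}. It is stated in
\S\ref{stat}.

Types I and II come from the irreducible components of $\cC$, and yield to
a direct computation (\S\ref{global}). The difficulty lies in types III,
IV, and V, which come from points $p\in\cC$. We show that together they
contribute the cycle
\begin{equation}\label{formula}
E_p=\sum_\Delta W_\Delta\,\delta_\Delta\,[D_\Delta].
\end{equation}
Here $\Delta=(C,\theta)$ consists of an exponent $C$ and the truncation
$\theta$, modulo $y^C$, of one of the formal branches $z=\beta_i(y)$ of
$\cC$ at $p$. Such a pair determines a limit curve $g_\Delta(y,z)=0$. It
appears in the sum, with a component $D_\Delta$, when the affine symmetries
of this curve form a group of dimension~$1$. The number $\delta_\Delta$
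counts the symmetries that carry a general point to the line $y=0$, and
$W_\Delta=\sum_i\min(C,\ord(\beta_i-\theta))$.

The only earlier proof known to us is that of \cite{AFII}, which first
appeared in \cite{AFG}. It starts from the classification of germs of
matrices in \cite{AFI} and lifts these germs to the normalization of the
graph. Since a germ has no preferred parameter, one must then decide
when two germs agree after reparametrization, and which symmetries of a
limit are caused by reparametrization. This calls for a criterion for
equality of lifts, a technical lemma on type~V germs, and the
`inessential subgroups'. That proof also draws on the blow-ups of
\cite{AFsm} and on the stabilizers found in \cite{AFsmall}.

We take as parameter the \emph{function} $t=\varphi_{21}/\varphi_{11}$ on
$\Pbb^8$, and we reduce the \emph{generic} matrix $\varphi$ in place of a
germ. No reparametrizations are then left to consider. After a root of $t$
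is adjoined, each $\Delta$ in \eqref{formula} gives a birational system of
coordinates in which a divisor over $D_\Delta$ is a coordinate hyperplane.
Its multiplicity and degree can be read off, and one column reduction
shows that there are no other divisors (\S\ref{norm}). Beyond basic
algebraic geometry we use only the Puiseux factorization \eqref{puiseux}
and the formula \eqref{push} for the push-forward of a divisor.

\subsection{Two examples}
In both examples $p=(1:0:0)$. The polynomials $g_\Delta$ are given by
\eqref{limit} below.

\begin{example}
The quartic $(y^2-xz)^2=y^3z$ has branches $z=y^2\pm y^{5/2}+\cdots$. The
only term of \eqref{formula} is $\Delta=(\frac52,y^2)$, with $W_\Delta=5$
and $g_\Delta=(z-y^2)^2-1$. A symmetry sends $y$ to $\pm y+e$ and $z-y^2$
to $\pm(z-y^2)$. For each choice of signs, one value of $e$ carries a given
point to $y=0$. Thus $\delta_\Delta=4$ and the multiplicity is $20$, in
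agreement with \cite[Example~1.2]{AFII}.
\end{example}

\begin{example}
The septic $(z^2-y^3)^2=4y^5z+y^7$, taken from \cite{AFG}, has branches
$y^{3/2}\pm y^{7/4}$ and $-y^{3/2}\pm\sqrt{-1}\,y^{7/4}$. The pair
$(\frac32,0)$ has $W_\Delta=6$ and $\delta_\Delta=2$, and gives a component
of type~IV with multiplicity~$12$. The two pairs $(\frac74,\pm y^{3/2})$
have $W_\Delta=\frac{13}2$ and $\delta_\Delta=4$. They give one component of
type~V, with multiplicity $26+26=52$.
\end{example}

\subsection{Acknowledgments}
The theorem is due to Aluffi and Faber, and so are several devices used
below: the marker germs, the triangular form, the computation of limits
branch by branch, the exclusion of limits of singular matrices, and the
passage to a normalization \cite{AFI,AFII}. They in turn acknowledge the
influence of Ghizzetti \cite{Gh}. Obtaining an invariant valuation from the
generic translate of a germ is the method of formal curves of Luna and
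Vust \cite{LV}. The pairs $\Delta$ in \eqref{formula} are close relatives
of the bars in the tree model of Kuo and Lu \cite{KL}. No result of these
papers is assumed.

\section{Statement of the result}\label{stat}

\subsection{The PNC and the five types}\label{types}
Let $F(x,y,z)$ be a nonzero complex form of degree $d\ge1$, defining a curve
$\cC$ that may be reducible or nonreduced. The coefficients of
$F\circ\varphi$ define a subscheme $\cS$ of the space $\Pbb^8$ of matrices
$\varphi$. They also define a rational map from $\Pbb^8$ to the space
$\Pbb^N$ of curves of degree $d$. The closure
$\TP\subset\Pbb^8\times\Pbb^N$ of its graph is the blow-up along $\cS$, and
the PNC is the exceptional divisor $E$. It has pure dimension~$7$.

The connected group $G=\PGL(3)$ acts on $\TP$ on the right and preserves
each component of $E$. This action accounts for changes of coordinates
in the source of $\varphi$. We keep those coordinates fixed, and adapt the
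coordinates in the target to $\cC$.

The image in $\Pbb^8$ of a component of $E$ is closed, irreducible, and
$G$-stable, and consists of matrices with image in $\cC$. Two matrices lie
in the same orbit exactly when they have the same image. So there are
three possibilities:
\begin{itemize}
\item the set $\Lambda_L$ of matrices with image in a line $L\subset\cC$;
\item the set $\Pi_\cD$ of rank-$1$ matrices with image in an irreducible
component $\cD$ of $\cC$;
\item the set $\Pi_p$ of matrices with image a point $p\in\cC$.
\end{itemize}
A component with image $\Lambda_L$ has \emph{type I}. A component with
image $\Pi_\cD$, for $\cD$ nonlinear, has \emph{type II}.

Let $p$ be a point of multiplicity $m$ on $\cC$. We always choose
coordinates so that $p=(1:0:0)$ and $y=0$ is not in the tangent cone. The
theorems of Weierstrass and Puiseux \cite[Chapters~6 and~7]{Fi} give
\begin{equation}\label{puiseux}
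F(1,y,z)=U(y,z)\prod_{i=1}^m\bigl(z-\beta_i(y)\bigr).
\end{equation}
Here $U$ is a unit of $\Cbb[[y,z]]$, and the \emph{formal branches}
$\beta_i$ are power series in a root of $y$, of order at least $1$ in $y$.
They need not be distinct.

Let $\epsilon=\operatorname{diag}(1,0,0)$. A nonzero polynomial $g(y,z)$ of
degree at most $d$ will stand for the curve $x^dg(y/x,z/x)=0$. Each of the
following data determines a polynomial $g$, and with it the closure of the
orbit of $(\epsilon,g)$. For types IV and V one first picks a line $L$ in
the tangent cone, and coordinates as above in which $L$ is $z=0$.

\smallskip
\emph{Type III.} The tangent cone at $p$, if it contains at least three
distinct lines. Then $g$ is its equation.

\smallskip
\emph{Type IV.} A side of the Newton polygon of $F(1,y,z)$ of slope $-b/c$,
with $0<b<c$ coprime; the monomial $y^jz^k$ is placed at $(j,k)$. The terms
on this side add up to a scalar multiple of
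\[
g=y^rz^q\prod_{j=1}^S(y^c+\rho_jz^b),\qquad\rho_j\ne0 .
\]
The side is excluded if $g$ is a power of a single $y^2+\rho z$. (Adding a
multiple of $z$ to $y$ does not affect these terms, so our condition on the
line $y=0$ is no restriction here.)

\smallskip
\emph{Type V.} A pair $(C,f)$, where $f=\sum\gamma_\lambda y^\lambda$ is a
formal branch of order $\lambda_0$, and $C$ is rational with
$1<\lambda_0<C$. Let $f_{(C)}=\sum_{\lambda<C}\gamma_\lambda y^\lambda$,
and let $\gamma^{(1)},\dots,\gamma^{(S)}$ be the coefficients of $y^C$ in
the branches having this truncation. These numbers are required not to be
all equal, and
\[
g=\prod_{i=1}^S\Bigl(z-\tbinom{\lambda_0}2\gamma_{\lambda_0}y^2
-\tfrac{\lambda_0+C}2\,\gamma_{\frac{\lambda_0+C}2}\,y-\gamma^{(i)}\Bigr).
\]
Let $a$ be the least common denominator of $C$, of $(C-\lambda_0)/2$, and of
the exponents in $f_{(C)}$. The \emph{siblings} of $(C,f)$ are the pairs
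$(C,\tilde f)$ with
$\tilde f_{(C)}=\sum_{\lambda<C}\xi^{a\lambda}\gamma_\lambda y^\lambda$ for
some $a$-th root of unity $\xi$.

\subsection{The main theorem}
Tuples are unordered and may have repeated entries.

\begin{theorem}[Aluffi--Faber]\label{main}
Each feature of $\cC$ listed below determines one component of $E$. The
cycle $[E]$ is the sum of these components over all the features, with the
following coefficients.
\begin{itemize}
\item \emph{Type I.} For a line of multiplicity $m$ in $\cC$: $m$.

\item \emph{Type II.} For a nonlinear irreducible component of multiplicity
$m$: $2m$.

\item \emph{Type III.} For a point $p$ of multiplicity $m$ with at least
three distinct tangents: $mA$. Here $A$ counts the automorphisms of the
pencil of lines through $p$ that preserve the $m$-tuple of tangents.

\item \emph{Type IV.} For a point $p$, a tangent $L$, and a side as in
\S\ref{types}, with endpoints $(j_0,k_0)$, $(j_1,k_1)$ and $j_0<j_1$:
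\[
\frac{j_1k_0-j_0k_1}{S}\,A .
\]
Here $A$ counts the maps $\rho\mapsto u\rho$ preserving
$[\rho_1,\dots,\rho_S]$; such a $u$ is necessarily a root of unity.

\item \emph{Type V.} For a point $p$, a tangent $L$, and a sibling class of
pairs $(C,f)$: $\ell WA$. Here $\ell$ is the least common denominator of
the exponents in $f_{(C)}$,
\[
W=\sum_{i=1}^m\min\bigl(C,\ord(\beta_i-f_{(C)})\bigr),
\]
and $A$ is twice the number of affine automorphisms of $\Abb^1$ preserving
$[\gamma^{(1)},\dots,\gamma^{(S)}]$.
\end{itemize}
\end{theorem}

Several features may determine the same component, and their coefficients
are then added. The statement comprises \cite[Theorem~2.1]{AFII}, with the
counting rules that accompany it, and the completeness of the list of
components proved in \cite{AFI}.

\section{Components of type I and II}\label{global}

\begin{prop}\label{IandII}
Let $\cD$ be an irreducible component of $\cC$, of multiplicity $m$. If
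$\cD$ is a line, then no component of $E$ has image $\Pi_\cD$, exactly one
has image $\Lambda_\cD$, and its multiplicity is $m$. If $\cD$ is
nonlinear, then exactly one component has image $\Pi_\cD$, and its
multiplicity is $2m$.
\end{prop}

\begin{proof}
Write $F=F_1^mF_2$, with $F_1$ a reduced equation of $\cD$. The open set
$\Omega=\{\varphi:F_2\circ\varphi\ne0\}$ meets the loci in question. Over
$\Omega$, consider the map
\[
(\varphi,\Gamma)\longmapsto\bigl(\varphi,\ \Gamma^m\cdot(F_2\circ\varphi)\bigr),
\]
where $\Gamma$ is a curve of degree $\deg F_1$. It is proper and injective,
with injective differential, and so is a closed embedding. It identifies
the graph closures of $F_1$ and $F$ over $\Omega$. If $e$ is a local
equation of the exceptional divisor for $F_1$, then $F_1\circ\varphi=e\Gamma$
with $\Gamma$ a nowhere zero family of forms. Hence $e^m$ is a local
equation of $E$, and we may assume that $F=F_1$.

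\emph{Type I.} If $F$ is linear, then $\cS$ is the reduced linear space
$\Lambda_\cD$. So $E$ is reduced and irreducible.

\emph{Type II.} Otherwise, take a smooth point $p=(1:0:0)$ of $\cD$ that is
not a flex. Near $p$ the curve is $z=h(y)$, with $h$ analytic and
$h''(0)\ne0$. We use as coordinates near $\epsilon$ the entries of the
factorization
\[
\varphi=\begin{pmatrix}1&0&0\\y_0&s_1&s_2\\z_0&z_1&z_2\end{pmatrix}
\begin{pmatrix}1&*&*\\0&1&0\\0&0&1\end{pmatrix}.
\]
The second factor does not affect the ideal of coefficients of
$F(\varphi(1,y,z))$. Neither does multiplication by an invertible power
series in $y,z$. The ideal of $\cS$ is therefore locally generated by the
Taylor coefficients of $z_0+z_1y+z_2z-h(y_0+s_1y+s_2z)$, and it equals
\[
(u_0,\,u_1,\,u_2,\,s_1^2,\,s_1s_2,\,s_2^2),
\]
where $u_0=z_0-h(y_0)$ and $u_j=z_j-h'(y_0)s_j$ for $j=1,2$.

The functions $u_0,u_1,u_2,s_1,s_2$ are part of a coordinate system. Over a
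neighborhood of $\epsilon$, the support of $E$ lies in the product of the
threefold where they vanish with a quadric of rank $3$ in $\Pbb^5$. This
product is irreducible of dimension $7$, so it equals the support. The
chart of the blow-up on which $s_1^2$ generates the ideal is smooth, with
coordinates $s_1$, $s_2/s_1$, the three $u_j/s_1^2$, and three more. There
$E$ is given by $s_1^2=0$, so the multiplicity is $2$. Finally, every
component with image $\Pi_\cD$ meets the fiber over $\epsilon$, so there is
only one.
\end{proof}

\section{Components of type III, IV, and V}\label{local}

Fix a point $p\in\cC$ and the factorization \eqref{puiseux}. Let $E_p$ be
the part of the cycle $[E]$ formed by the components with image $\Pi_p$.
It remains to compute $E_p$.

\subsection{Weights and centers}\label{centers}
Let $R\supset\Cbb$ be a complete discrete valuation ring, and let $t$ be a
nonzero element of its maximal ideal $\mathfrak m$. Normalize the valuation
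by $v(t)=1$. We fix a compatible system of roots of $t$, and pass to a
finite extension of $R$ whenever one of them is needed.

For nonzero $\Phi\in R[[y,z]]$, let $v(\Phi)$ be the least valuation of a
coefficient, and let $\ini\Phi$ be the reduction of $t^{-v(\Phi)}\Phi$
modulo $\mathfrak m$. Power series over a field form a domain, so $v$ is
additive and $\ini$ is multiplicative on products.

Let $\psi$ be a matrix over $R$, with reduction $\bar\psi\ne0$ and with
$F\circ\psi\ne0$. It defines a map $\operatorname{Spec}R\to\TP$. The closed
point goes to the \emph{center} $(\bar\psi,\ini(F\circ\psi))$, and the
valuation of a local equation of $E$ is the \emph{weight} $v(F\circ\psi)$;
here and below we set $x=1$. Replacing $\psi$ by $\psi M$, with
$M\in\GL_3(R)$, preserves the weight and translates the center by $\bar M$.

We will be concerned with matrices
\begin{equation}\label{triang}
\psi=\begin{pmatrix}1&0&0\\t&t^B&0\\z_0&z_1&t^C\end{pmatrix},
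\qquad B\ge1,\quad C>0,\quad z_0,z_1\in\mathfrak m,
\end{equation}
with $B$ and $C$ rational. Substitute in \eqref{puiseux}, expanding
$(t+t^By)^\lambda=t^\lambda(1+t^{B-1}y)^\lambda$ by the binomial series. Up
to a unit whose reduction is the constant $U(0,0)$, we find that
$F\circ\psi$ is the product of the series
\begin{equation}\label{factors}
\Phi_i=t^Cz+z_0+z_1y-\beta_i(t+t^By),\qquad i=1,\dots,m .
\end{equation}

\subsection{Cuts and marker germs}

\begin{defin}
A \emph{cut} is a pair $\Delta=(C,\theta)$, where $C>0$ is rational and
$\theta$ is a finite sum $\sum\gamma_\lambda y^\lambda$, possibly zero, with
complex coefficients and rational exponents $1\le\lambda<C$. Put
\[
w_i=\min\bigl(C,\ord(\beta_i-\theta)\bigr),\qquad
W_\Delta=\sum_{i=1}^m w_i,\qquad I=\{i:w_i=C\}.
\]
For $i\in I$, let $\gamma^{(i)}$ be the coefficient of $y^C$ in $\beta_i$.
\end{defin}

The cut is \emph{linear} if $\theta=\mu y$ for some $\mu\in\Cbb$, and then
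we set $B_\Delta=1$. Otherwise
$\theta=\mu y+\gamma_{\lambda_0}y^{\lambda_0}+(\text{higher terms})$, with
$\lambda_0>1$ and $\gamma_{\lambda_0}\ne0$. We then set
$B_\Delta=1+(C-\lambda_0)/2>1$ and
$\kappa=\binom{\lambda_0}2\gamma_{\lambda_0}\ne0$. Define
\begin{equation}\label{limit}
g_\Delta=\begin{cases}
(1+y)^{W_\Delta-C|I|}\prod_{i\in I}\bigl(z-\gamma^{(i)}(1+y)^C\bigr)
&\text{if $\Delta$ is linear},\\[3pt]
\prod_{i\in I}\bigl(z-\kappa y^2-\gamma^{(i)}\bigr)&\text{otherwise}.
\end{cases}
\end{equation}
For rational $B\ge1$, let
\[
\alpha_{\Delta,B}=\begin{pmatrix}1&0&0\\t&t^B&0\\
\theta(t)&t^B\theta'(t)&t^C\end{pmatrix},\qquad
Q=\theta(t+t^By)-\theta(t)-t^B\theta'(t)y .
\]
The \emph{marker germ} of $\Delta$ is $\alpha_\Delta=\alpha_{\Delta,B_\Delta}$.

\begin{lemma}\label{marker}
We have $v(Q)\ge C$ if and only if $B\ge B_\Delta$. In that case
$\alpha_{\Delta,B}$ has weight $W_\Delta$. Its center is
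$(\epsilon,g_\Delta)$ if $B=B_\Delta$, and
$\bigl(\epsilon,\prod_{i\in I}(z-\gamma^{(i)})\bigr)$ if $B>B_\Delta$.
\end{lemma}

\begin{proof}
If $\Delta$ is linear, then $Q=0$. Otherwise the binomial series gives
$v(Q)=\lambda_0+2(B-1)$, and $\ini Q=\kappa y^2$ when $B>1$. This proves the
first assertion. For $B\ge B_\Delta$, it also shows that the reduction
$Q_0$ of $t^{-C}Q$ is $\kappa y^2$ if $\Delta$ is nonlinear and
$B=B_\Delta$, and is $0$ in all other cases.

The factors \eqref{factors} are
$\Phi_i=t^Cz-Q-(\beta_i-\theta)(t+t^By)$. Let $\eta$ be the reduction of
$1+t^{B-1}y$, which is $1+y$ for $B=1$ and $1$ for $B>1$. If $i\notin I$,
then $v(\Phi_i)=w_i$ and $\ini\Phi_i$ is a constant multiple of
$\eta^{w_i}$. If $i\in I$, then $v(\Phi_i)=C$ and
$\ini\Phi_i=z-Q_0-\gamma^{(i)}\eta^C$. Now take the product.
\end{proof}

\subsection{Two propositions}
By the lemma, $g_\Delta$ is a polynomial and $o_\Delta=(\epsilon,g_\Delta)$
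is a complex point of $E$. The stabilizer of $\epsilon$ is the affine group
of the plane $\Abb^2=\{x=1\}$. So the stabilizer $H_\Delta$ of $o_\Delta$
consists of the affine maps that preserve $g_\Delta$ up to a scalar. As
$\dim E=7$, we have $\dim H_\Delta\ge1$.

We say that $\Delta$ \emph{contributes} if $\dim H_\Delta=1$. The closure
$D_\Delta$ of the orbit of $o_\Delta$ is then a component of $E$. Let
$\delta_\Delta$ be the number of elements of $H_\Delta$ that carry a given
general point of $\Abb^2$ to the line $y=0$.

If $C>1$, we call $z=\mu y$ the \emph{tangent} of $\Delta$. Taking
$z-\mu y$ as a new coordinate subtracts $\mu y$ from $\theta$ and from each
$\beta_i$, and changes neither $W_\Delta$ nor $g_\Delta$. It is therefore
enough to describe the cuts with $\mu=0$.

\begin{prop}\label{list}
The contributing cuts with $\mu=0$ are those in the following table. They
range over the data of \S\ref{types} at $p$, with $L=\{z=0\}$ for types IV
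and V. The notation is that of Theorem~\ref{main}, and $D_\Delta$ is the
orbit closure attached to the datum.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{Type}&\Delta&W_\Delta&\delta_\Delta\\\hline
\mathrm{III}&(1,0)&m&A\\
\mathrm{IV}&(c/b,0)&(j_1k_0-j_0k_1)/(bS)&bA\\
\mathrm{V}&(C,f_{(C)})&W&A
\end{array}
\]
\end{prop}

In particular $0<\delta_\Delta<\infty$. Also, only finitely many cuts
contribute: there are finitely many tangents and sides, and in type~V the
number $C$ is the order of some $\beta_i-\beta_j$.

\begin{prop}\label{cycle}
We have $E_p=\sum W_\Delta\delta_\Delta[D_\Delta]$, where $\Delta$ runs over
the contributing cuts. For each line $L$ through $p$, the sum of the terms
with tangent $L$ is independent of the coordinates.
\end{prop}

\subsection{Propositions~\ref{list} and~\ref{cycle} imply the main theorem}
Types I and II are covered by Proposition~\ref{IandII}. The cut $(1,0)$
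gives the coefficient of type~III. Group the other contributing cuts at $p$
by their tangent $L$, and compute each group in the coordinates chosen for
$(p,L)$. The linear cuts give the coefficients of type~IV.

Consider a sibling class of type~V. Since $\ell$ divides $a$, its
truncations are among the sums
$\sum_{\lambda<C}\zeta^{\ell\lambda}\gamma_\lambda y^\lambda$ with
$\zeta^\ell=1$. These $\ell$ sums are distinct, by the minimality of
$\ell$. Each arises from $f_{(C)}$ by a substitution
$y^{1/n}\mapsto\omega y^{1/n}$, with $n$ sufficiently divisible and
$\omega^n=1$. Such a substitution permutes the $\beta_i$, so all $\ell$ sums
occur in the class, and they have the same $W$. It multiplies $\kappa$ by a
nonzero constant, and the tuple $[\gamma^{(i)}]$ by another. So the $\ell$
cuts have the same $A$, and their polynomials $g_\Delta$ agree up to
rescaling $y$ and $z$. The class thus accounts for $\ell$ equal terms
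$WA[D_\Delta]$, as required.\qed

\section{Stabilizers of the limits}\label{stab}

We prove Proposition~\ref{list}. Let $\Delta=(C,\theta)$ be a cut with
$\mu=0$, and write $H=H_\Delta$.

\subsection{Type V}\label{stabV}
Suppose that $\theta\ne0$. If $I$ is empty, then $g_\Delta=1$ and $\Delta$
does not contribute. Otherwise an affine map $\sigma$ lies in $H$ exactly
when
\[
\sigma^*(z-\kappa y^2)=u(z-\kappa y^2)+u'
\]
for an automorphism $\gamma\mapsto u\gamma+u'$ preserving
$[\gamma^{(i)}]_{i\in I}$. The quadratic terms force
$\sigma^*y=\pm\sqrt u\,y+e$. Conversely, given $(u,u')$, each sign and each
$e\in\Cbb$ determine one affine $\sigma$.

Hence $\dim H=2$ if the $\gamma^{(i)}$ are all equal. If they are not, then
$\Delta=(C,f_{(C)})$ for a datum of type~V, and $H$ consists of $A$ copies
of the $e$-line. On each copy one element carries a given point to $y=0$,
so $\delta_\Delta=A$. The polynomial of \S\ref{types} is obtained from
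$g_\Delta$ by adding a multiple of $y$ to $z$, so it gives the same orbit.

\subsection{Types III and IV}
Suppose that $\theta=0$, and put $Y=1+y$. Then
$F\circ\alpha_\Delta=F(1,tY,t^Cz)$. Thus $W_\Delta$ is the least value of
$j+Ck$ on the monomials $Y^jz^k$ of $F(1,Y,z)$, and $g_\Delta$ is, up to a
scalar, the sum of the terms attaining it. The line $y=0$ is now $Y=1$. If
$g_\Delta$ is a monomial in some affine coordinates, then $\dim H\ge2$.
This disposes of $C<1$, where $g_\Delta=z^m$.

\smallskip
\textbf{Type III.} For $C=1$, $g_\Delta$ is the tangent cone and
$W_\Delta=m$. We may assume that the cone has at least three distinct
lines. Then $H$ fixes the vertex, so it consists of linear maps in $Y,z$,
and it is the union of $A$ cosets of the scalars. In each coset one element
carries a general point to $Y=1$. So $\delta_\Delta=A$.

\smallskip
\textbf{Type IV.} Let $C=c/b>1$, in lowest terms. We may assume that
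$g_\Delta$ is not a monomial. Then $I\ne\emptyset$, so $z=0$ is in the
tangent cone, and
\[
g_\Delta=Y^rz^q\prod_{j=1}^S(Y^c+\rho_jz^b)
\]
(up to a scalar) comes from a side of slope $-b/c$. From $j_1=j_0+Sc$ and
$k_1=k_0-Sb$ we get
\[
j_1k_0-j_0k_1=S(bj_0+ck_0)=bSW_\Delta .
\]

An element $\sigma\in H$ permutes the irreducible factors $Y^c+\rho_jz^b$
up to scalars. The terms of degree $c$ show that $\sigma^*Y=uY+e$. Write
$\sigma^*z=u'z+h(Y)$, where $uu'\ne0$ and $\deg h\le1$. For each $j$ there
is a $j'$ with
\[
(uY+e)^c+\rho_j(u'z+h)^b=u^c(Y^c+\rho_{j'}z^b).
\]
If $h=0$, then $e=0$ and $\sigma$ is diagonal. Suppose that $h\ne0$. If
$b>1$, then $z^{b-1}$ occurs only on the left; so $b=1$. Setting $z=0$ gives
$(uY+e)^c-u^cY^c=-\rho_jh$. It follows that $e\ne0$, that $c=2$, and that
all the $\rho_j$ are equal. Neither $\sigma^*Y$ nor $\sigma^*z$ is now
proportional to $Y$ or to $z$, so $r=q=0$. This is the case excluded in
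\S\ref{types}, and in that case $\dim H=2$ by the computation in
\S\ref{stabV}.

For every other side, $H$ therefore consists of the maps
$(Y,z)\mapsto(uY,u'z)$ for which $(u')^b/u^c$ is one of the $A$ multipliers
preserving $[\rho_1,\dots,\rho_S]$. So $\dim H=1$. Carrying a general point
to $Y=1$ determines $u$ and leaves $bA$ values for $u'$. Thus
$\delta_\Delta=bA$.\qed

\section{Components in the normalization, and end of the proof}\label{norm}

We prove Proposition~\ref{cycle}.

\subsection{Normalizing a cover of the graph}
Let $\varphi=(\varphi_{ij})$ be the generic matrix, with entries in
$\Cbb(\Pbb^8)$ and $\varphi_{11}=1$. Put
\[
t=\varphi_{21},\qquad\tau=t^{1/n},\qquad K=\Cbb(\Pbb^8)(\tau),
\]
where $n$ is chosen so that $\alpha_\Delta$ has entries in $\Cbb[\tau]$ for
every contributing $\Delta$. Let $X$ be the normalization of $\TP$ in $K$.
It is finite of degree $n$ over $\TP$.

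For a finite surjective morphism $\nu$ of varieties, of degree $n$, and a
nonzero rational function $e$ on the target, one has
$\nu_*\operatorname{div}(\nu^*e)=n\operatorname{div}(e)$
\cite[Proposition~1.4]{Fu}. Apply this to a local equation of $E$. The
multiplicity of a component $D$ in $E$ is then
\begin{equation}\label{push}
\frac1n\sum_Z\ord_Z(E)\,[\Cbb(Z):\Cbb(D)],
\end{equation}
where $Z$ runs over the prime divisors of $X$ that dominate $D$. These
correspond to the discrete valuation rings of $K$ that dominate the local
ring of $\TP$ along $D$. If $D$ has image $\Pi_p$, then $t$ vanishes on $D$.
We normalize the corresponding valuations by $v(t)=1$, and call them the
\emph{valuations over $D$}.

\subsection{The valuation of a cut}
Let $P\subset G$ be the $7$-dimensional variety of invertible matrices with
$M_{11}=1$ and $M_{21}=0$. These are the maps that carry $(1:0:0)$ to a
point of the line $y=0$ in $\Abb^2$.

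For a contributing cut $\Delta$, put $M_\Delta=\alpha_\Delta^{-1}\varphi$.
The first columns of $\alpha_\Delta$ and $\varphi$ both begin with $1,t$,
so $M_\Delta$ is a $K$-valued point of $P$. Its seven remaining entries,
together with $\tau$, generate $K$. Since $K$ has transcendence degree $8$,
they are algebraically independent. This identifies $K$ with
$\Cbb(P)(\tau)$. Let $v_\Delta$ be the $\tau$-adic valuation of this field,
normalized by $v_\Delta(t)=1$. Its residue field is $\Cbb(P)$.

\begin{lemma}\label{term}
The valuation $v_\Delta$ lies over $D_\Delta$, and it contributes
$W_\Delta\delta_\Delta$ to \eqref{push}. Distinct contributing cuts give
distinct valuations.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{marker} with $R=\Cbb(P)[[\tau]]$. The matrix
$\varphi=\alpha_\Delta M_\Delta$ has weight $W_\Delta$, so a local equation
of $E$ has order $nW_\Delta$ in $\tau$. Its center is the image of the
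generic point under
\[
P\longrightarrow D_\Delta,\qquad M\longmapsto o_\Delta M .
\]
For general $M'\in G$, the fiber over $o_\Delta M'$ is $H_\Delta M'\cap P$,
which has $\delta_\Delta$ elements by the definition of $\delta_\Delta$. So
the map is dominant of degree $\delta_\Delta$. This proves the first
assertion.

Next, $\varphi_{31}=\theta(t)+t^C(M_\Delta)_{31}$, and the residue of
$(M_\Delta)_{31}$ is not in $\Cbb$. Hence, for all $h\in\Cbb[\tau]$,
\begin{equation}\label{recover}
v_\Delta(\varphi_{31}-h)=\min\bigl(C,\ \ord_t(\theta(t)-h)\bigr).
\end{equation}
The maximum of the left side is $C$, and it is attained exactly when
$h\equiv\theta(t)$ modulo $t^C$. So $v_\Delta$ determines $\Delta$.
\end{proof}

\subsection{Every valuation comes from a cut}

\begin{lemma}\label{onto}
Let $D$ be a component of $E$ with image $\Pi_p$. Every valuation $v$ over
$D$ equals $v_\Delta$ for a contributing cut $\Delta$.
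\end{lemma}

\begin{proof}
Let $R$ be the completed valuation ring of $v$. We use the conventions of
\S\ref{centers}, with $t^{1/n}=\tau$. The center of $\varphi$ is the generic
point of $D$. So $\varphi$ has entries in $R$, and those of its last two
rows lie in $\mathfrak m$.

The connected group $G$ preserves each of the finitely many divisors over
$D$ in the normalization of $\TP$. The restriction of $v$ to $\Cbb(\Pbb^8)$
is therefore $G$-invariant. Permuting columns gives
$v(\varphi_{2j}/\varphi_{1j})=1$ for all $j$, so $t$ divides the second row
of $\varphi$. Clear the rest of the first row by column operations. Then
use the entry of least valuation in positions $(2,2)$, $(2,3)$ to clear
the other. After reordering and rescaling the last two columns, we have
\[
\varphi=\psi M,\qquad M\in\GL_3(R),
\]
with $\psi$ as in \eqref{triang}.

We claim that $v(\Phi_i)\ge C$ for one of the factors \eqref{factors}.
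Otherwise, replace the entry $t^C$ of $\psi$ by $0$. This changes none of
the $\ini\Phi_i$, so we obtain a singular matrix $\psi_0$ such that
$F\circ\psi_0\ne0$ and $\psi_0M$ has the same center as $\varphi$. Then $D$
lies in the closure in $\TP$ of $\{\det=0\}\smallsetminus\cS$. That closure
is irreducible of dimension $7$ and is not contained in $E$, so this is
impossible.

Choose such an $i$. Let $\theta$ be the truncation of $\beta_i$ modulo
$y^C$, and let $\Delta=(C,\theta)$. Then
\[
z_0+z_1y\equiv\theta(t+t^By)\pmod{t^C}.
\]
Comparing coefficients of powers of $y$ gives $z_0\equiv\theta(t)$,
$z_1\equiv t^B\theta'(t)$, and $Q\equiv0$. By subtracting multiples of the
third column from the other two, we may assume that
$\psi=\alpha_{\Delta,B}$.

By Lemma~\ref{marker}, $B\ge B_\Delta$, and the center of $\psi$ is a
complex point $(\epsilon,g)$ of $E$. Its orbit contains the generic point of
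$D$, so its stabilizer has dimension~$1$. If $B>B_\Delta$, then $g$ depends
on $z$ alone, and the stabilizer has dimension at least~$3$. Hence
$B=B_\Delta$, the cut $\Delta$ contributes, $D=D_\Delta$, and $M=M_\Delta$.

Finally, the reduction of $M_\Delta$ is a point of $P$ lying over the
generic point of $D$. As $\dim P=\dim D$, it is the generic point of $P$.
Thus $v$ is trivial on $\Cbb(P)$ and positive on $\tau$, that is,
$v=v_\Delta$.
\end{proof}

\subsection{End of the proof}
Formula \eqref{push} and Lemmas~\ref{term} and~\ref{onto} give
$E_p=\sum W_\Delta\delta_\Delta[D_\Delta]$.

For the assertion about coordinates, group the terms of \eqref{push} by the
image $\overline D$ of $Z$ in the normalization of $\TP$. By the same
push-forward formula, the terms over $\overline D$ add up to
$\ord_{\overline D}(E)\,[\Cbb(\overline D):\Cbb(D)]$, which involves no
choices. By \eqref{recover}, $\Delta$ has tangent $L=\{z=\mu y\}$ exactly
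when
\[
v_\Delta(\varphi_{31}-\mu\varphi_{21})>v_\Delta(\varphi_{21}).
\]
This says that, evaluated on the first column of $\varphi$, the equation of
$L$ vanishes along $\overline D$ to higher order than the equations of the
other lines through $p$. That condition depends only on $\overline D$ and
$L$. Proposition~\ref{cycle} follows, and with it Theorem~\ref{main}.\qed

\end{document}
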